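\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\pv}[1]{\mathbf{#1}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\J}{\mathscr J}
\newcommand{\sep}{\diamond}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Rmk}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\title{First-Order Uniformization and Pointlike Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that it is undecidable whether a regular relation on finite
words has a uniformization definable in first-order logic. The same
holds for every proper pseudovariety of semigroups that recognizes all
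locally testable languages. If instead each output letter must be
defined by a first-order formula on the input, then the problem is
decidable.
\end{abstract}
\maketitle

\section{Introduction}
A regular relation between words of equal length always contains a
regular function with the same domain: keep the lexicographically least
output. Michielini~\cite{Mich} showed that first-order logic cannot
uniformize all of its own relations in this way, and Lhote, Michielini
and Skrzypczak~\cite{LMS19} extended this to the class of languages of
any proper pseudovariety. One is therefore led to ask whether a
\emph{given} regular relation has a uniformization in a given class. The
same authors found an algorithm for the two-variable logic
$\mathrm{FO}^2[<]$ in~\cite{LMS24}. For full first-order logic the
problem has, to our knowledge, remained open. There were grounds to
expect an algorithm. The special case of constant outputs is the
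computation of aperiodic pointlike sets, which goes back to
Henckell~\cite{Henckell}. His theorem was simplified and generalized by
Henckell, Rhodes and Steinberg~\cite{HRS}, recast in logical terms by
Place and Zeitoun~\cite{PZ}, and extended by van Gool and
Steinberg~\cite{vGS} to the semigroups with subgroups in any decidable
pseudovariety of groups.

We show that first-order uniformization is undecidable. The proof applies
to every class between the locally testable languages and a proper
pseudovariety. In particular, the algorithm of~\cite{LMS24} has no
analogue once the successor relation is added to $\mathrm{FO}^2[<]$. We
also locate the source of the difficulty. A formula defining a
uniformization can read the output as well as the input. If it must
instead define the output letter by letter from the input alone, then we
give an algorithm. This second result contains the decidability of
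first-order separation.

Both proofs come from the idea behind~\cite{HRS}. An aperiodic semigroup
cannot tell high powers of a word apart. For pointlikes this is the only
obstruction, because a blowup operator can remove the groups by taking
unions of cyclic subgroups. For the first result we let the output choose
\emph{where} this loss of information occurs. Each output then serves a
whole cube of inputs, and a uniformization has to tile the inputs by such
cubes. For the second result we move the blowup operator one level up,
from subsets of a monoid to families of subsets.

Some other ingredients have precedents. Our tiling problem is related to
regular colourability of automatic graphs, shown undecidable by
Barcel\'o, Figueira and Morvan~\cite{BFM}. Recording a run with one extra
bit per letter is due to Crespi Reghizzi and San Pietro~\cite{CS}. The
device of ignoring one factor of a word appears, for another purpose, in
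recent work on generalized star height~\cite{OAI}. The induction on
$\J$-classes is familiar from proofs of Simon's factorization forest
theorem~\cite{Simon}.

Section~\ref{sec:unif} states the results. Section~\ref{sec:tilings}
reduces a tiling problem to uniformization, and Section~\ref{sec:cubes}
makes the tiles simulate a counter machine. Section~\ref{sec:menus}
attaches a finite monoid to a relation and derives a necessary condition
for a letter-by-letter solution. The last section proves that this
condition is sufficient.

\section{Uniformizations}\label{sec:unif}
All alphabets are finite and nonempty. If $w\in A^*$ and $v\in B^*$ have
the same length, then $w\otimes v$ is the corresponding word over
$A\times B$. We call $w$ its \emph{input} and $v$ its \emph{output}. A
\emph{relation} is a regular language $R\subseteq (A\times B)^+$, and
$\dom R$ is the set of inputs of its words. We refer to~\cite{RS} for
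pseudovarieties and Green's relations.

First-order formulas use the order on positions and a unary predicate for
each letter. A language is first-order definable if and only if it is
recognized by a member of the pseudovariety $\pv A$ of aperiodic
semigroups~\cite{Sch,MP}. A language is \emph{locally testable} if, for
some $k$, membership of a word depends only on its prefixes, suffixes and
factors of length at most $k$. These are the languages recognized by the
pseudovariety $\pv{LSl}$ of local semilattices~\cite{BS,McN}. A
pseudovariety is \emph{proper} if it omits some finite semigroup.

\begin{Def}[Uniformization]
A \emph{uniformization} of $R$ is a subset $F\subseteq R$ containing
exactly one word with input $w$ for each $w\in\dom R$. It is a
\emph{$\pv V$-uniformization} if it is recognized by a semigroup in the
pseudovariety $\pv V$.
\end{Def}

\begin{Def}[Labelling]
A \emph{first-order labelling} is a length-preserving map
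$f\colon A^*\to B^*$ such that, for each $b\in B$, the positions at which
$f(w)$ carries $b$ are defined in $w$ by a first-order formula with one
free variable. It \emph{solves} $R$ if $w\otimes f(w)\in R$ for all
$w\in\dom R$.
\end{Def}

Both notions generalize separation. Let $K,L\subseteq A^+$ be disjoint
regular languages. Allow the output $0^{|w|}$ when $w\notin L$ and the
output $1^{|w|}$ when $w\notin K$. This relation has an
$\pv A$-uniformization, or is solved by a first-order labelling, exactly
when a first-order sentence separates $K$ from $L$. In general the two
notions differ.

\begin{Example}\label{ex:three}
Let $A=\{a\}$ and $B=\{1,2\}$, and let $R$ require the sum of the output
letters to be divisible by $3$. The outputs in $(12)^+\cup(12)^*111$ give
an $\pv A$-uniformization. On the other hand, a first-order labelling
sends $a^{n+2k}$, for a suitable $k$ and all large $n$, to $ub^nv$ with
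$u,v\in B^k$ and $b\in B$ independent of $n$. So no first-order labelling
solves $R$.
\end{Example}

The negative result needs just one nontrivial pointlike set.

\begin{Prop}[Hidden bit]\label{hidden}
Let $\pv V$ be a proper pseudovariety. There is a regular language
$L\subseteq\Sigma^+$ such that, for every morphism
$\theta\colon\Sigma^+\to S$ with $S\in\pv V$, there are $u_0\notin L$ and
$u_1\in L$ with $\theta(u_0)=\theta(u_1)$.
\end{Prop}
\begin{proof}
Take a finite semigroup $T\notin\pv V$ and an onto morphism
$\eta\colon\Sigma^+\to T$. If each $\eta^{-1}(t)$ were recognized by a
member of $\pv V$, then $T$ would divide the product of these members. So
some $L=\eta^{-1}(t)$ is not recognized by any member of $\pv V$, which
is the assertion.
\end{proof}

For $\pv V=\pv A$ one can take $L=(aa)^+$, with $u_0=a^{2n+1}$ and
$u_1=a^{2n}$ for large $n$. This is the simplest case of cyclic
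amalgamation~\cite[Section~2]{HRS}. Our main result is the following.

\begin{Thm}\label{undec}
Let $\pv V$ be a proper pseudovariety of semigroups. From a two-counter
machine one can compute a locally testable relation $R$ such that:
\begin{enumerate}
\item if the machine halts, then $R$ has a locally testable
uniformization;
\item if it does not halt, then $R$ has no $\pv V$-uniformization.
\end{enumerate}
Hence, if $\pv{LSl}\subseteq\pv V$, it is undecidable whether a relation
has a $\pv V$-uniformization.
\end{Thm}

\begin{Cor}
It is undecidable whether a first-order definable relation has a
first-order definable uniformization. There is no computable bound on the
quantifier rank needed when one exists.
\end{Cor}

For the second assertion, note that one can list the sentences of a given
rank up to equivalence and test each of them.

\begin{Cor}
The existence of a uniformization is undecidable for
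$\mathrm{FO}^2[<,+1]$, for each level $n\geq1$ of the dot-depth
hierarchy, and for first-order logic with modular quantifiers.
\end{Cor}

Indeed, each of these classes contains the locally testable languages and
is recognized by semigroups with solvable subgroups. Labellings behave
quite differently.

\begin{Thm}\label{dec}
It is decidable whether a relation is solved by a first-order labelling.
\end{Thm}

Taking the output letters to be transitions gives the following
consequence.

\begin{Cor}
Given a nondeterministic finite automaton, one can decide whether some
first-order labelling selects an accepting run on each accepted word.
\end{Cor}

\section{Tilings by cubes}\label{sec:tilings}
Let $\Gamma=\{0,1,\sep\}$, where $\sep$ serves as a separator, and let
$r\geq1$. A \emph{pattern} is a nonempty word $p=y\,{*}^j\,y'$ with
$y,y'\in\Gamma^*$ and $0\leq j\leq r$. When $j=0$ we agree that $y'$ is
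empty. The \emph{cube} $[p]\subseteq\Gamma^+$ consists of the $2^j$ words
obtained by replacing each $*$ by $0$ or $1$. For a set $\cQ$ of
patterns, $[\cQ]$ is the union of their cubes.

\begin{Def}[Tiling]
A \emph{tiling} for $\cQ$ is a subset $\cP\subseteq\cQ$ such that each
word of $[\cQ]$ belongs to $[p]$ for exactly one $p\in\cP$.
\end{Def}

For instance, $\{0*,\ {*}1\}$ has no tiling, since its two cubes overlap
and both are needed.

Fix a proper pseudovariety $\pv V$ and a language $L\subseteq\Sigma^+$ as
in Proposition~\ref{hidden}. Put $A=\Sigma\cup\{\#,\sep\}$, where $\#$
and $\sep$ are new letters. A \emph{block} is a word $u\#$ with
$u\in\Sigma^+$. A \emph{text} is a product, possibly empty, of blocks and
letters $\sep$; this factorization is unique. For a text $w$, we obtain
$\delta(w)\in\Gamma^*$ by replacing each block $u\#$ with $1$ if
$u\in L$, and with $0$ otherwise.

Let $C=\{\alpha_0,\alpha_1,\beta_0,\beta_1,\bot_1,\ldots,\bot_r\}$. For
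$v\in\{0,1\}^*$, write $\alpha_v$ and $\beta_v$ for the words in the
$\alpha$'s and in the $\beta$'s whose subscripts spell $v$.

\begin{Def}[Display]
A \emph{display} is a nonempty word over $A\times C$ of the form
\begin{equation}\label{eq:display}
(s\otimes\alpha_v)\,(h_1\otimes\bot_1^{|h_1|})\cdots
(h_j\otimes\bot_j^{|h_j|})\,(t\otimes\beta_{v'}),
\end{equation}
where $s,t$ are texts, $h_1,\ldots,h_j$ are blocks, $0\leq j\leq r$, and
$t$ is empty if $j=0$. The blocks $h_i$ are called \emph{hidden}. The
\emph{pattern} of the display is $\delta(s)\,{*}^j\,\delta(t)$.
\end{Def}

If a display has input $w$ and pattern $p$, then $\delta(w)\in[p]$.
Conversely, a text $w$ and a pattern $p$ with $\delta(w)\in[p]$ determine
everything in \eqref{eq:display} except $v$ and $v'$. We use these spare
bits to certify a regular property of the pattern.

\begin{Lemma}\label{certificate}
From a regular set $\cP$ of patterns one can compute a locally testable
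set $D(\cP)$ of displays, all with patterns in $\cP$, having the
following property. For each $p\in\cP$ and each text $w$ with
$\delta(w)\in[p]$, exactly one member of $D(\cP)$ has input $w$ and
pattern $p$.
\end{Lemma}
\begin{proof}
Inverse images of regular languages under $\delta$ are regular. Apply
this to the classes of the syntactic congruence of $\cP$. We obtain a
morphism $\mu$ from $A^*$ to a finite monoid $T$ such that the truth of
\begin{equation}\label{eq:test}
\text{$s$ and $t$ are texts and }\delta(s)\,{*}^j\,\delta(t)\in\cP
\end{equation}
depends only on $\mu(s)$, $j$ and $\mu(t)$.

Give the elements $m\in T$ distinct codewords
$\gamma(m)\in110\{00,10\}^*$ of a common length $\ell$. In a product of
codewords, the factor $11$ occurs only at the start of a codeword. For
$s\in A^*$, let $c(s)$ be the prefix of length $|s|$ of
$\gamma(m_0)\gamma(m_1)\cdots$, where $m_i$ is the image under $\mu$ of
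the prefix of $s$ of length $i\ell$. A word $v$ of length $|s|$ equals
$c(s)$ if and only if the following two conditions hold.
\begin{enumerate}
\item The prefix of $v$ of length $\min(\ell,|s|)$ is a prefix of
$\gamma(1)$.
\item Whenever a factor of $s\otimes v$ has length between $\ell+1$ and
$2\ell$ and its output begins with a codeword $\gamma(m)$, that output is
a prefix of $\gamma(m)\gamma(m\mu(u))$. Here $u$ consists of the first
$\ell$ input letters of the factor.
\end{enumerate}
They are necessary because codewords occur in $c(s)$ only in their
intended places. They are sufficient by induction on $i$. Moreover,
$\mu(s)$ is determined by the suffixes of $s\otimes c(s)$ of length at
most $2\ell$. Either all of $s$ is visible there, or a complete codeword
$\gamma(m)$ is visible. In the latter case $\mu(s)=m\mu(u)$, where $u$ is
the suffix of $s$ that starts where this codeword starts.

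Let $D(\cP)$ consist of the displays \eqref{eq:display} that satisfy
\eqref{eq:test} and have $v=c(s)$ and $v'=c(t)$. Only local testability
needs proof. Consider the requirement that a word have the shape
\eqref{eq:display} with the $h_i$ blocks, but with $s$ and $t$ arbitrary.
This is a condition on its first letter, last letter and factors of
length two. The letters that occur then determine $j$. There is at most
one place where an $\alpha$ is followed by a $\bot$, and at most one
where a $\bot$ is followed by a $\beta$. So the prefixes, suffixes and
factors of length at most $2\ell$ of both $s\otimes v$ and $t\otimes v'$
can be read off those of length at most $2\ell+1$ of the whole word.
These data decide whether $v=c(s)$ and $v'=c(t)$. If so, they give
$\mu(s)$ and $\mu(t)$, and hence decide \eqref{eq:test}.
\end{proof}

We now provide two tracks of spare bits. Let $B\subseteq C\times C$
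consist of the pairs $(\alpha_a,\alpha_b)$ and $(\beta_a,\beta_b)$ with
$a,b\in\{0,1\}$, and the pairs $(\bot_i,\bot_i)$, which we abbreviate to
$\bot_i$. A word $z$ over $A\times B$ has two projections $z_1,z_2$ over
$A\times C$. If one is a display, then so is the other, with the same
pattern; we call this the pattern of $z$. For a regular set $\cQ$ of
patterns, put
\[R(\cQ)=\{z\in(A\times B)^+\mid z_1\in D(\cQ)\}.\]
This relation is locally testable, being the inverse image of $D(\cQ)$
under a letter-to-letter morphism. Its domain is $\delta^{-1}([\cQ])$.

\begin{Prop}\label{reduction}
Let $\cQ$ be a regular set of patterns.
\begin{enumerate}
\item If $\cQ$ has a regular tiling, then $R(\cQ)$ has a locally testable
uniformization.
\item If $R(\cQ)$ has a $\pv V$-uniformization, then $\cQ$ has a regular
tiling.
\end{enumerate}
\end{Prop}
\begin{proof}
Let $\cP$ be a regular tiling and put
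$F=\{z\in R(\cQ)\mid z_2\in D(\cP)\}$. This language is locally testable.
If $w\in\dom R(\cQ)$, then exactly one $p\in\cP$ has $\delta(w)\in[p]$. A
word $z\in F$ with input $w$ must have pattern $p$. By
Lemma~\ref{certificate} there is exactly one choice for each of $z_1$ and
$z_2$, and the two choices fit together into a word over $A\times B$.
This proves the first item.

For the second, let $F$ be a uniformization recognized by a morphism
$\psi\colon(A\times B)^+\to S$ with $S\in\pv V$. Apply
Proposition~\ref{hidden} to the morphism $\Sigma^+\to S^r$ whose $i$th
coordinate is $u\mapsto\psi(u\otimes\bot_i^{|u|})$. We obtain
$u_0\notin L$ and $u_1\in L$ with
\begin{equation}\label{eq:swap}
\psi(u_0\otimes\bot_i^{|u_0|})=\psi(u_1\otimes\bot_i^{|u_1|})
\qquad(1\leq i\leq r).
\end{equation}
Let $\kappa\colon\Gamma^*\to A^*$ be the morphism sending $0,1,\sep$ to
$u_0\#$, $u_1\#$, $\sep$, so that $\delta(\kappa(y))=y$. For $y\in[\cQ]$,
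let $z(y)$ be the word of $F$ with input $\kappa(y)$ and let
$p(y)\in\cQ$ be its pattern. Then $y\in[p(y)]$.

Suppose that $y'\in[p(y)]$. Change the hidden blocks of $z(y)$ from
$u_0\#$ to $u_1\#$, or back, so that the input becomes $\kappa(y')$. The
output on the $i$th hidden block remains a power of $\bot_i$. By
\eqref{eq:swap} the new word belongs to $F$. As $F$ has only one word
with input $\kappa(y')$, the new word is $z(y')$. Therefore $p(y')=p(y)$.

It follows that $\cP=\{p(y)\mid y\in[\cQ]\}$ is a tiling. The words
$z(y)$ form a regular language, namely the words of $F$ with input in
$\kappa(\Gamma^*)$. A finite transducer computes the pattern of such a
word, so $\cP$ is regular.
\end{proof}

\section{Construction of the cubes}\label{sec:cubes}
It remains to encode halting by regular tilings. A \emph{two-counter
machine} is deterministic and starts with both counters at zero. Each
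instruction tests the counters for zero and changes at most one of them
by one. Halting is undecidable for these machines~\cite{Minsky}. We first
recast them so that a step changes a single coordinate of a vector,
control included.

A \emph{guard} on $\mathbb N^d$ is a Boolean combination of conditions
``$x_i=0$'', ``$x_i=1$'' and ``$x_i$ is even''. Write $e_i$ for the $i$th
unit vector.

\begin{Def}[Step system]
A \emph{step system} consists of an initial vector in $\mathbb N^d$, a
guard defining the \emph{bad} vectors, and finitely many rules. The
initial vector is not bad. Each rule specifies a guard, an index $i$ and
a sign. It allows the step $x\to x\pm e_i$ when $x$ satisfies the guard
and $x\pm e_i\in\mathbb N^d$.

An \emph{invariant} is a set $I\subseteq\mathbb N^d$ that contains the
initial vector, is closed under steps and contains no bad vector. It is
\emph{periodic} if there is $t\geq1$ such that, for all $i$, the
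conditions $x\in I$ and $x_i\geq t$ imply $x+te_i\in I$.
\end{Def}

\begin{Lemma}\label{steps}
From a two-counter machine one can compute a step system that has a
finite invariant if the machine halts, and has no periodic invariant
otherwise.
\end{Lemma}
\begin{proof}
We first build a nondeterministic machine $\mathcal N$ with counters
$x_1,\ldots,x_5$. Each of its transitions joins two distinct states and
changes exactly one counter by one. A transition that would otherwise
change nothing increments $x_5$.

Replace each step of the given machine by three transitions through two
new states. The first performs the step on $x_1,x_2$, the second
increments $x_3$, and the third increments $x_4$. From each original
state add a transition to a new state $c$. If $x_3$ and $x_4$ are both
positive at $c$, then $\mathcal N$ decrements them in turn and returns to
$c$. If exactly one of them is zero at $c$, it moves to an error state.

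When $\mathcal N$ reaches an original state, $x_3=x_4$ is the number of
simulated steps. So the error state is not reachable. If the given
machine halts, then $\mathcal N$ has finitely many reachable
configurations. If it does not, then for each $t\geq 1$ there is a
reachable configuration at an original state with $x_3=x_4=t$. Adding $t$
to $x_3$ in this configuration makes the error state reachable.

The step system has the five counters as coordinates, together with
\emph{control} coordinates. There is one of these for each state $s$ of
$\mathcal N$, and one for each pair $(\tau,\epsilon)$ with $\tau$ a
transition and $\epsilon\in\{0,1\}$. A configuration in state $s$ is
represented by the vector with its counter values and with control part
$e_s$. If $\tau$ goes from $s$ to $s'$ and changes $x_j$, include the
following rules for each $\epsilon$.
\begin{enumerate}
\item If the control part is $e_s$, the transition $\tau$ is enabled and
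$x_j\equiv\epsilon\pmod 2$, add $e_{\tau,\epsilon}$.
\item If the control part is $e_s+e_{\tau,\epsilon}$, subtract $e_s$.
\item If it is $e_{\tau,\epsilon}$ and $x_j\equiv\epsilon\pmod 2$, change
$x_j$ as $\tau$ prescribes.
\item If it is $e_{\tau,\epsilon}$ and $x_j\not\equiv\epsilon\pmod 2$,
add $e_{s'}$.
\item If it is $e_{\tau,\epsilon}+e_{s'}$, subtract $e_{\tau,\epsilon}$.
\end{enumerate}
From a vector representing a configuration, the steps come in groups of
five, and each group performs one transition of $\mathcal N$. The initial
vector represents the initial configuration, and the bad vectors are
those representing configurations in the error state. If the given
machine halts, the reachable vectors form a finite invariant. Otherwise
the previous paragraph rules out a periodic invariant.
\end{proof}

Fix the step system of Lemma~\ref{steps}. For $x,y\in\mathbb N^d$, put
\[w(x,y)=1^{x_1}0^{y_1}\sep\cdots\sep1^{x_d}0^{y_d}\sep,\]
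and let $W$ be the regular set of all these words. We call $w(x,y)$
\emph{initial} or \emph{bad} if $x$ is. A \emph{move} is a pair
$w(x,y)\to w(x',y')$ of words that differ in exactly one letter and for
which $x\to x'$ is a step. If this step changes coordinate $i$, the
\emph{colour} of the move is $(i,\min(x_i,x_i')\bmod2)$. For a given word
and a given colour, at most one other word is joined to it by a move of
that colour, in either direction.

Choose $r$ with $2^r>2d$, and identify the colours with distinct words in
$\{0,1\}^r\setminus\{0^r\}$. Let $\cQ$ consist of the following patterns.
\begin{enumerate}
\item[(Q1)] The pattern $w\,{*}^r$, for each $w\in W$ that is not bad.
\item[(Q2)] The pattern whose cube is $\{wc,w'c\}$, for each move
$w\to w'$, where $c$ is the colour of the move.
\item[(Q3)] The pattern $wc$, for each $w\in W$ and $c\in\{0,1\}^r$ such
that $w$ is not initial and no move of colour $c$ ends at $w$.
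\end{enumerate}
A finite automaton can evaluate guards and colours on these words, so
$\cQ$ is effectively regular. Distinct patterns of type (Q2) have
disjoint cubes. Also $[\cQ]=W\{0,1\}^r$. Indeed, $wc$ is covered by (Q1)
if $w$ is initial, by (Q2) if a move of colour $c$ ends at $w$, and by
(Q3) otherwise.

\begin{Prop}\label{tilinghalts}
The set $\cQ$ has a regular tiling if and only if the machine halts.
\end{Prop}
\begin{proof}
Suppose that the machine halts. Take a finite invariant and let
$I\subseteq W$ consist of the words $w(x,y)$ with $x$ in it. Then $I$ is
regular and closed under moves. It contains every initial word and no bad
word.

Select the patterns $w\,{*}^r$ with $w\in I$, and the patterns (Q2) of
the moves that end outside $I$. Such moves also begin outside $I$, so the
selected cubes are disjoint. Suppose that $wc\in W\{0,1\}^r$ is not yet
covered. Then $w\notin I$, so $w$ is not initial, and no move of colour
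$c$ ends at $w$. Thus $wc$ is a pattern of type (Q3), and we select it
too. The result is a tiling. Each of the three selections is regular.

Conversely, let $\cP$ be a regular tiling and put
$I=\{w\in W\mid w\,{*}^r\in\cP\}$. This is a regular set with no bad
word. If $w$ is initial, then $w\,{*}^r$ is the only pattern of $\cQ$
covering $w0^r$, so $w\in I$.

Let $w\to w'$ be a move of colour $c$ with $w\in I$. The only patterns of
$\cQ$ that can cover $w'c$ are $w'\,{*}^r$ and the pattern with cube
$\{wc,w'c\}$. The latter is not in $\cP$, because $wc$ is already covered
by $w\,{*}^r$. Hence $w'\in I$, and $I$ is closed under moves.

Let $\widehat I$ be the set of $x\in\mathbb N^d$ such that $w(x,y)\in I$
whenever all coordinates of $y$ are sufficiently large. It contains the
initial vector and no bad vector. It is closed under steps, since a step
$x\to x\pm e_i$ gives a move $w(x,y\pm e_i)\to w(x\pm e_i,y)$ whenever
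$y_i\geq1$. Finally, choose $t\geq 1$ such that $1^t$ and $1^{2t}$ are
syntactically equivalent for $I$. Then $x\in\widehat I$ and $x_i\geq t$
imply $x+te_i\in\widehat I$. So $\widehat I$ is a periodic invariant, and
the machine halts by Lemma~\ref{steps}.
\end{proof}

Propositions~\ref{reduction} and~\ref{tilinghalts} prove
Theorem~\ref{undec}, with $R=R(\cQ)$.

\section{Menus and cyclic amalgamation}\label{sec:menus}
We turn to Theorem~\ref{dec}. Fix a relation $R$ over $A\times B$, where
$A$ and $B$ are again arbitrary. Add to $R$ the empty word and all words
whose input lies outside $\dom R$. The result is regular, so it equals
$\varphi^{-1}(P)$ for a computable morphism
$\varphi\colon(A\times B)^*\to M$ into a finite monoid and a subset
$P\subseteq M$. A labelling $f$ solves $R$ if and only if
$\varphi(w\otimes f(w))\in P$ for every $w\in A^*$.

A first-order labelling may know the value in $M$ of a labelled factor
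only up to a subset of $M$. It also has a choice among such subsets,
since it chooses the output. We therefore work with families of subsets.

\begin{Def}[Menu]
A \emph{menu} is a nonempty family of nonempty subsets of $M$ that is
closed under taking supersets. The product of menus $x$ and $y$ is
\[xy=\{X\subseteq M\mid X\supseteq YZ\text{ for some }Y\in x,\ Z\in y\}.\]
The menu of a letter $a\in A$ is
$\overline a=\{X\subseteq M\mid\varphi(a,b)\in X\text{ for some }b\in B\}$.
\end{Def}

The menus form a finite monoid whose identity consists of the sets
containing $1$. Multiplication is monotone for inclusion. A set $X$
belongs to $x_1\cdots x_n$ if and only if $X\supseteq X_1\cdots X_n$ for
some $X_i\in x_i$.

Fix $k\geq2$ such that the $k$th power of every menu, and of every subset
of $M$, is idempotent. Following~\cite{HRS}, we write
$Z^{\omega+\ast}=\bigcup_{n\geq k}Z^n$ for $Z\subseteq M$. Note that
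$ZZ^{\omega+\ast}=Z^{\omega+\ast}$. For a menu $x$, define
\[x^\flat=\{X\subseteq M\mid X\supseteq YZ^{\omega+\ast}Y'
\text{ for some }Y,Y'\in x^k,\ Z\in x\}.\]
This describes what can be achieved on a long repetition of $x$: there is
freedom near the two ends, but a single choice $Z$ must serve throughout
the middle. As $x^k$ is idempotent, we have
\begin{equation}\label{eq:flat}
x^\flat=x^kx^\flat x^k.
\end{equation}

Let $S$ be the smallest monoid of menus that contains each $\overline a$
and is closed under $x\mapsto x^\flat$. It is computable, so
Theorem~\ref{dec} follows from the next statement.

\begin{Thm}\label{criterion}
The relation $R$ is solved by a first-order labelling if and only if
$P\in x$ for every $x\in S$.
\end{Thm}

We prove necessity here and sufficiency in the next section.

\begin{Prop}[Cyclic amalgamation for menus]\label{necessity}
If a first-order labelling $f$ solves $R$, then $P\in x$ for every
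$x\in S$.
\end{Prop}
\begin{proof}
For each $b\in B$, consider the words with one marked position at which
$f$ outputs $b$. They form a first-order language, which is recognized by
an aperiodic monoid. Hence there is a morphism $\mu\colon A^*\to T$, with
$T$ finite and aperiodic, such that the output at a position depends only
on the letter there and on the $\mu$-values of the words to its left and
right. So for $l,l'\in\mu(A^*)$ we may speak of the output
$f_{l,l'}(u)$ on a factor $u$ with left context $l$ and right context
$l'$. For $U\subseteq A^*$, put
\[X(l,U,l')=\{\varphi(u\otimes f_{l,l'}(u))\mid u\in U\}.\]
Call $U$ a \emph{witness} for a menu $x$ if $\mu$ is constant on $U$ and
$X(l,U,l')\in x$ for all $l,l'$.

The identity menu has witness $\{\varepsilon\}$, and $\overline a$ has
witness $\{a\}$. If $U_1,U_2$ are witnesses for $x_1,x_2$, with
$\mu$-values $m_1,m_2$, then
\begin{equation}\label{eq:witness}
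X(l,U_1U_2,l')=X(l,U_1,m_2l')\,X(lm_1,U_2,l').
\end{equation}
So $U_1U_2$ is a witness for $x_1x_2$.

Let $U$ be a witness for $x$ with $\mu$-value $m$. Choose a positive
multiple $n$ of $k$ with $m^n=m^{n+1}$, and put
$U'=\bigcup_{i\geq k}U^nU^iU^n$. Then $\mu$ is constant on $U'$. By
\eqref{eq:witness}, $X(l,U',l')=YZ^{\omega+\ast}Y'$, where
\[Y=X(l,U^n,m^nl'),\quad Z=X(lm^n,U,m^nl'),\quad Y'=X(lm^n,U^n,l').\]
Here $Y,Y'\in x^n=x^k$ and $Z\in x$. Thus $U'$ is a witness for
$x^\flat$.

Every $x\in S$ therefore has a witness $U$. Since $f$ solves $R$, we have
$X(1,U,1)\subseteq P$, and so $P\in x$.
\end{proof}

\begin{Rmk}
For pointlikes it is enough to amalgamate group elements. Here that is
not enough. In Example~\ref{ex:three}, disregard the input of length one
and take $M=\mathbb Z/3\mathbb Z$ and $P=\{0\}$. Then
$\overline a^2=\overline a^3$ consists of all nonempty subsets of $M$ and
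is fixed by $\flat$. The obstruction is $\overline a^\flat=\{M\}$, and
$\overline a$ is not a group element.
\end{Rmk}

\section{Blowup operators and construction of the labelling}
Green's relations in this section are those of $S$. We write $R_x$, $L_x$
and $H_x$ for the classes of $x$, and use the following standard
facts~\cite[Appendix~A]{RS}. If $x,y$ lie in a $\J$-class $J$, then
$R_x\cap L_y$ is nonempty. Moreover, $xy\in J$ if and only if
$L_x\cap R_y$ contains an idempotent, and then $xy\in R_x\cap L_y$. All
the classes $H_x$ with $x\in J$ have the same size. If $e\in J$ is
idempotent, then $eSe\cap J=H_e$, and every $x\in J$ has an idempotent in
$L_x$.

The first lemma is the counterpart of the preblowup operator
of~\cite[Section~6]{HRS}. It again multiplies on the right by an element
depending only on the $\mathscr L$-class. The inclusion is reversed,
because enlarging the sets on offer makes a menu smaller.

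\begin{Lemma}[Blowup]\label{blowup}
Let $J$ be a $\J$-class of $S$ containing a nontrivial subgroup. There is
a map $\beta\colon J\to S$ with $\beta(x)\subseteq x$ and
$\beta(x)<_{\J}x$ for all $x\in J$.
\end{Lemma}
\begin{proof}
In each $\mathscr L$-class of $J$ choose an idempotent $e$ and an element
$g\in H_e\setminus\{e\}$. Then $g^k=e$. Let $Y,Y'\in e$ and $Z\in g$.
Since $YZ^{\omega+\ast}Y'\supseteq YZ^kY'\in e$, we have
$g^\flat\subseteq e$. If also $Y_1\in g$, then
\[Y_1YZ^{\omega+\ast}Y'=(Y_1YZ^{k-1})Z^{\omega+\ast}Y'
\quad\text{and}\quad Y_1YZ^{k-1}\in g^{2k}=e.\]
Hence $gg^\flat\subseteq g^\flat$. Iterating and using \eqref{eq:flat}
gives $g^\flat=g^kg^\flat\subseteq gg^\flat\subseteq g^\flat$, so
$gg^\flat=g^\flat$. As $g\neq e$, this shows $g^\flat\notin H_e$. But
$g^\flat\in eSe$, and therefore $g^\flat<_{\J}e$.

For $x\in L_e$, put $\beta(x)=xg^\flat$. Then $\beta(x)\subseteq xe=x$
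and $\beta(x)\leq_{\J}g^\flat<_{\J}x$.
\end{proof}

We now label words over the alphabet $S$. To distinguish them from
products, we write them as strings $\vec x=(x_1,\ldots,x_n)$.

\begin{Def}[Scheme]
A \emph{scheme} for a set $K$ of strings consists of a \emph{value} map
$\nu\colon K\to S$ and, for each $X\subseteq M$, a first-order labelling
of strings by subsets of $M$, subject to two conditions.
\begin{enumerate}
\item Each fibre of $\nu$ is defined within $K$ by a first-order
sentence.
\item If $\vec x\in K$ and $X\in\nu(\vec x)$, then the labels
$X_1,\ldots,X_n$ given to $\vec x$ by the labelling for $X$ satisfy
$X_i\in x_i$ and $X_1\cdots X_n\subseteq X$.
\end{enumerate}
\end{Def}

A finite set of strings has a scheme whose value is the product, since
finitely many choices can be written into the formulas. Schemes for two
sets that are separated by a first-order sentence combine into a scheme
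for their union. Schemes can also be nested.

\begin{Lemma}\label{compose}
Suppose that a first-order formula cuts each $\vec x\in K$ into nonempty
factors $\vec u_1,\ldots,\vec u_m$. Suppose that these lie in a set with
a scheme $\nu_1$, and that $(\nu_1(\vec u_1),\ldots,\nu_1(\vec u_m))$
always lies in a set with a scheme $\nu_2$. Then $K$ has a scheme with
value $\nu_2(\nu_1(\vec u_1),\ldots,\nu_1(\vec u_m))$.
\end{Lemma}
\begin{proof}
Represent each factor by its first position. Relativizing the sentences
for $\nu_1$ to that factor defines its value. Hence any formula about the
string of values translates into a formula about $\vec x$.

Given $X$ in the proposed value, the second scheme supplies sets
$Y_j\in\nu_1(\vec u_j)$ with $Y_1\cdots Y_m\subseteq X$. Label $\vec u_j$
by the first scheme's labelling for $Y_j$. There are finitely many
possibilities for $Y_j$, so this is first-order. The product of all the
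labels is contained in $Y_1\cdots Y_m$.
\end{proof}

Two kinds of long string can be labelled directly.

\begin{Lemma}\label{powers}
The nonempty constant strings $(x,\ldots,x)$ have a scheme. Its value on
a string of length $n$ is $x^n$ if $n<3k$, and $x^\flat$ otherwise.
\end{Lemma}
\begin{proof}
Only $n\geq3k$ needs attention. For each $x$ and each $X\in x^\flat$, fix
sets $Y_1,\ldots,Y_k,Z,Y'_1,\ldots,Y'_k\in x$ with
\[Y_1\cdots Y_kZ^{\omega+\ast}Y'_1\cdots Y'_k\subseteq X.\]
Label the first $k$ positions by the $Y_i$, the last $k$ by the $Y'_i$,
and all others by $Z$. This works because
$Z^{n-2k}\subseteq Z^{\omega+\ast}$.
\end{proof}

Given a $\J$-class $J$, call a string $(x_1,\ldots,x_n)$ over $J$
\emph{smooth} if $n\geq2$ and $x_ix_{i+1}\in J$ for all $i<n$.

\begin{Lemma}\label{smooth}
If $J$ has no nontrivial subgroup, then the smooth strings over $J$ have
a scheme whose value is the product.
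\end{Lemma}
\begin{proof}
We may assume that there is a smooth string. Then $J$ contains an
idempotent $e$, and $H_x=\{x\}$ for all $x\in J$. For $x\in J$, let
$a(x)$ be the element of $R_x\cap L_e$ and $b(x)$ the element of
$R_e\cap L_x$. The facts recalled above give $x=a(x)b(x)$. They also give
$b(x)a(y)=e$ whenever $x,y,xy\in J$. So a smooth string has product
$a(x_1)b(x_n)$, which is determined by its two end letters.

Let $X\in a(x_1)b(x_n)$ and take $N>2^{|M|}$. Since
$a(x_1)b(x_n)=a(x_1)e^Nb(x_n)$, we have $X\supseteq YE_1\cdots E_NY'$ for
some $Y\in a(x_1)$, $Y'\in b(x_n)$ and $E_1,\ldots,E_N\in e$. Choose
$1\leq p<q\leq N$ with $E_1\cdots E_p=E_1\cdots E_q$, and put
\[E=(E_{p+1}\cdots E_q)^k,\quad Y_1=YE_1\cdots E_p,\quad
Z_n=E_{p+1}\cdots E_NY'.\]
Then $E=E^2\in e$, $Y_1\in a(x_1)$, $Z_n\in b(x_n)$ and
$Y_1EZ_n\subseteq X$. Fix these three sets as functions of $X$, $x_1$ and
$x_n$.

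For $i<n$ we have $E\in e=b(x_i)a(x_{i+1})$. So there are $Z_i\in b(x_i)$
and $Y_{i+1}\in a(x_{i+1})$ with $Z_iY_{i+1}\subseteq E$. Fix them as
functions of $E$, $x_i$ and $x_{i+1}$. Label position $i$ by
$X_i=Y_iZ_i\in x_i$. This label depends only on $X$, the end letters, and
the letters at and next to position $i$. The labelling is therefore
first-order. Finally,
\[X_1\cdots X_n=Y_1(Z_1Y_2)\cdots(Z_{n-1}Y_n)Z_n
\subseteq Y_1EZ_n\subseteq X.\qedhere\]
\end{proof}

\begin{Prop}\label{schemeexists}
The set of all strings over $S$ has a scheme.
\end{Prop}
\begin{proof}
We prove by induction on $|I|$ that the strings over $I$ have a scheme,
where $I$ is an ideal of $S$ or is empty. Any finite set of strings can
be treated separately. This covers $I=\emptyset$, and lets us consider
only strings of length at least two. Let $J$ be a $\J$-class maximal
among those contained in $I$. Then $I'=I\setminus J$ is an ideal or is
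empty, so the strings over $I'$ have a scheme.

\subsection*{Case 1} Suppose that $J$ contains a nontrivial subgroup.
Extend the map $\beta$ of Lemma~\ref{blowup} by the identity on $I'$.
Then $\beta(x)\in I'$ and $\beta(x)\subseteq x$ for all $x\in I$. The
one-letter strings over $I$ have a scheme with value $\beta$, in which
the labelling for $X$ simply writes $X$. Cut a string into its letters
and apply Lemma~\ref{compose}.

\subsection*{Case 2} Suppose that $J$ contains no nontrivial subgroup.
Cut a string over $I$ between $x_i$ and $x_{i+1}$ whenever
$x_ix_{i+1}\in I'$. By maximality of $J$, each factor is a single letter
or is smooth. By Lemma~\ref{smooth}, the factors have a scheme whose
value is the product. The product of two consecutive values lies in $I'$,
since it has a factor $x_ix_{i+1}\in I'$.

By Lemma~\ref{compose}, it now suffices to find a scheme for the strings
$(y_1,\ldots,y_m)$ over $I$ with $m\geq 2$ and $y_iy_{i+1}\in I'$ for all
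$i<m$. Fix a linear order $\preceq$ on $S$. Cut after position $i$
whenever
\[2\leq i\leq m-2\quad\text{and}\quad y_{i-1}\preceq y_i\succ y_{i+1}.\]
No two cuts are adjacent, so every factor has length at least two. Apart
possibly from its last letter, a factor first decreases strictly and then
increases weakly. It therefore consists of at most $2|S|+1$ maximal
constant substrings. Apply Lemma~\ref{powers} to these substrings, and
the product scheme for strings of length at most $2|S|+1$ to their
values. By Lemma~\ref{compose}, this gives a scheme for the factors.

The value of each factor lies in $I'$. If the factor contains a maximal
constant substring $(y,\ldots,y)$ of length at least two, then
$y^2\in I'$. The value of that substring is $y^n$ with $n\geq2$, or
$y^\flat$, and so lies in $I'$ by \eqref{eq:flat}. Otherwise the value of
the factor is the product of its letters, and this has a factor
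$y_iy_{i+1}\in I'$. One more application of Lemma~\ref{compose} completes
the induction.
\end{proof}

\begin{Cor}\label{sufficiency}
If $P\in x$ for every $x\in S$, then a first-order labelling solves $R$.
\end{Cor}
\begin{proof}
Given $w=a_1\cdots a_n$, apply the scheme of
Proposition~\ref{schemeexists} to $(\overline a_1,\ldots,\overline a_n)$.
Its value contains $P$ by hypothesis. The labelling for $P$ gives sets
$X_i\in\overline a_i$ with $X_1\cdots X_n\subseteq P$. Let $b_i$ be the
first letter of $B$, in some fixed order, with $\varphi(a_i,b_i)\in X_i$.
Then $w\mapsto b_1\cdots b_n$ is a first-order labelling, and
$\varphi(w\otimes b_1\cdots b_n)\in P$.
\end{proof}

Proposition~\ref{necessity} and Corollary~\ref{sufficiency} together give
Theorem~\ref{criterion}, and hence Theorem~\ref{dec}.

\begin{Rmk}
Our labellings look at the input on both sides of a position. The proof
does not decide whether there is a solution that looks only to the left,
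as in Church's synthesis problem.
\end{Rmk}

\end{document}
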